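# A short proof of the uniqueness and multiplicity theorem for the Brezis–Nirenberg problem on symmetric annuli in $\mathbb S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shioji, Tanaka and Watanabe proved a seven-part theorem on the number of positive radial solutions of $\Delta U-\lambda U+U^p=0$ on an annulus in $\mathbb S^3$ that is symmetric about the equator. We give a short, self-contained proof. All uniqueness statements follow from one comparison lemma. Multiplicity follows from the intermediate value theorem and three explicit test functions. For $p>5$ the proof gives an explicit bound on the size of the holes.

## 1. Introduction

Let $p>1$ and $0<\varepsilon<\pi/2$, and put $a=\pi/2-\varepsilon$. Let $\Omega\subset\mathbb S^3$ be the set of points whose distance $\tau$ from the north pole lies in $(\varepsilon,\pi-\varepsilon)$. In the variable $r=\tau-\pi/2$, the positive radial solutions of
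$$\Delta_{\mathbb S^3}U-\lambda U+U^p=0\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega$$
are the solutions of
$$u''-2(\tan r)u'-\lambda u+u^p=0,\quad u>0\ \text{ in }(-a,a),\qquad u(\pm a)=0. \tag{1}$$
Set
$$\lambda_1=\frac{\pi^2}{4a^2}-1,\qquad I(\lambda)=\frac{7-6\lambda-\cos(\pi\sqrt{1-\lambda})}{2\lambda-1-\cos(\pi\sqrt{1-\lambda})},$$
where $I(1)=(\pi^2+12)/(\pi^2-4)$ is defined by continuity.

**Theorem** (Shioji–Tanaka–Watanabe [4, Theorem 1]).

- **(i)** If $-\lambda_1<\lambda\le0$, then (1) has exactly one solution, and it is even.
- **(ii)** If $0<\lambda\le3/4$ and $p\le5$, then (1) has exactly one solution, and it is even.
- **(iii)** If $0<\lambda\le3/4$, $p>5$ and $\varepsilon$ is small, then (1) has at least three even and at least two non-even solutions.
- **(iv)** If $3/4<\lambda\le1$ and $p\le I(\lambda)$, then (1) has exactly one solution, and it is even.
- **(v)** If $3/4<\lambda\le1$, $1+3/\lambda<p\le5$ and $\varepsilon$ is small, then (1) has exactly one even and at least two non-even solutions.
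- **(vi)** If $3/4<\lambda\le1$, $p>5$ and $\varepsilon$ is small, then (1) has at least three even and at least two non-even solutions.
- **(vii)** If $3/4<\lambda\le1$ and $p\le5$, then (1) has exactly one even solution.

We prove (i), (ii), (iv) and (vii) for every $\varepsilon\in(0,\pi/2)$. We prove (iii) and (vi) for
$$\varepsilon<\varepsilon_0:=\bigl(18^{1-p}\lambda^{p+1}\bigr)^{1/(p-5)}. \tag{2}$$
In particular, the threshold in (vi) can be taken independent of $\lambda$. In (iii) and (v) it depends on both $p$ and $\lambda$. It is written $\varepsilon_p$ in [4], but the proofs there also fix $\lambda$ first. Section 6 shows that this dependence cannot be removed.

### The previous proof

To my knowledge, the only previous proof of the full theorem is the one in [4]. It quotes (ii), and the range $p\le 6/\lambda-3$ of (iv), from Shioji and Watanabe [5, Theorem 13]. For the other uniqueness statements it transforms both variables to reach an Emden–Fowler equation. It then uses intersection lemmas of Kabeya–Tanaka [1] and of Shioji–Watanabe to obtain two solutions with monotone ratio. Finally it determines the sign of a Pohožaev weight by several pages of trigonometric case analysis. Part (v) needs further analysis of the singular case $\varepsilon=0$, and the non-even solutions for $p>5$ come from a rescaling and limiting argument.

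### What is new

The proof below uses only basic ODE theory and the direct method on an interval. The simplifications are the following.

1. We write the quadratic part of the Pohožaev function as a product of two Wronskians of known sign. This lets us compare any two solutions directly (Lemma 1), with no intersection lemmas and no outside uniqueness theorem. The same lemma covers $\varepsilon=0$.
2. We keep the variable $r$. The hypothesis of Lemma 1 then becomes a one-line inequality in each of (i), (ii) and (vii), and a short Sturm comparison in (iv).
3. For $p>5$, one energy estimate gives all five solutions and the explicit bound (2). Symmetry breaking follows by testing with $u'$, with no passage to a limit.

Several ingredients are borrowed. The functions $J$ below are the Pohožaev functions of [4] in other coordinates. Combining the Pohožaev functions of two solutions with a power of their ratio is an idea from the work of Yanagida [6], Kawano–Yanagida–Yotsutani [3] and Shioji–Watanabe [5]. Breaking symmetry through an odd second variation is standard; see Kajikiya [2]. From [4] we keep the comparison with the constant solution and the combination of a small-energy solution with shooting.

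## 2. Reduction and existence

Put
$$k=\sqrt{1-\lambda},\qquad h(r)=(\cos r)^{1-p},\qquad m=\frac{2(p-1)}{p+3},\qquad S(x)=\frac{\sin kx}{k}.$$
The condition $-\lambda_1<\lambda\le1$ says that $0\le ka<\pi/2$. We always have $m<2$, and $m\le1$ when $p\le5$. For $k=0$ all formulas are read as limits, so that $S(x)=x$ and $k\cot kx=1/x$.

For any $C^2$ function $f$,
$$(f\cos r)''+k^2f\cos r=\bigl(f''-2(\tan r)f'-\lambda f\bigr)\cos r. \tag{3}$$
Thus $v=u\cos r$ turns the equation in (1) into
$$v''+k^2v+hv^p=0. \tag{4}$$
From now on, a *solution* is a function $v\in C^2[-a,a]$ that satisfies (4), is positive in $(-a,a)$ and vanishes at $\pm a$. We write $u=v/\cos r$.

On $H_0^1(-a,a)\setminus\{0\}$ define
$$N(v)=\int_{-a}^a(v'^2-k^2v^2),\qquad D(v)=\int_{-a}^a h|v|^{p+1},\qquad R(v)=\frac{N(v)}{D(v)^{2/(p+1)}}.$$
Wirtinger's inequality gives
$$N(v)\ge\bigl(1-(2ka/\pi)^2\bigr)\int_{-a}^a v'^2. \tag{5}$$
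Since $H_0^1$ embeds compactly in $C[-a,a]$, the quotient $R$ attains its minimum over all functions, and also its minimum over even functions. After taking the absolute value and multiplying by a constant, each minimizer satisfies (4). (In the even case, the weak equation holds for odd test functions by parity.) Each is positive in $(-a,a)$, by uniqueness for the initial value problem.

We call these solutions *global minimizers* and *even minimizers*. In particular, **an even solution always exists**. Multiplying (4) by $v$ and integrating shows that every solution satisfies $N(v)=D(v)$.

## 3. The comparison lemma

We treat two problems on an interval $(\ell,a)$ at once.

| | $\ell$ | left condition | $\phi(r)$ |
|---|---|---|---|
| full problem | $-a$ | $v(-a)=0$ | $S(a+r)$ |
| even problem | $0$ | $v'(0)=0$ | $\cos kr$ |

In the even problem we also allow $a=\pi/2$, provided $k<1$. Put $\psi(r)=S(a-r)$ and $A=\phi\psi$. Both $\phi$ and $\psi$ solve $f''+k^2f=0$ and are positive on $(\ell,a)$.

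**Lemma 1.** *Assume that*
$$-A'/A>m\tan r\quad\text{on }(0,a). \tag{$*$}$$
*Let $v\in C^2[\ell,a]$ and $w\in C^2[\ell,a)$ be positive and satisfy (4) on $(\ell,a)$. Suppose that both satisfy the left condition and that $v(a)=0$. Then $z=w/v$ satisfies $z(\ell)\le1$.*

In the full problem, $z(\ell)$ means the limit $w'(\ell)/v'(\ell)$. Both derivatives are positive, by uniqueness for the initial value problem.

*Proof.* Define
$$P_w=(\phi'w-\phi w')(\psi w'-\psi'w),\qquad J_w=\frac{2}{p+1}Ahw^{p+1}-P_w,$$
and define $P_v,J_v$ in the same way. By (4), the two factors of $P_w$ have derivatives $\phi hw^p$ and $-\psi hw^p$. Hence $P_w'=hw^p(2Aw'-A'w)$. Since $h'=(p-1)h\tan r$, we get
$$J_w'=\frac{p+3}{p+1}\,(A'+mA\tan r)\,hw^{p+1}, \tag{6}$$
and the same formula for $v$.

The first factor of $P_v$ vanishes at $\ell$ and increases. The second decreases and vanishes at $a$. Therefore
$$P_v\ge0,\qquad P_v(\ell)=P_v(a)=0.$$
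Likewise $P_w(\ell)=0$.

The function $hv^p=-v''-k^2v$ is bounded, so $J_v(a)=0$. By $(*)$ and (6), $J_v$ strictly decreases on $(0,a)$. In the full problem $A$ is even, so $J_v$ also strictly increases on $(-a,0)$, starting from $J_v(-a)=0$. In both problems, then,
$$J_v>0\quad\text{on }(\ell,a).$$

Suppose that $z(\ell)>1$. The function $v^2z'=vw'-v'w$ vanishes at $\ell$ and satisfies
$$(v^2z')'=hv^{p+1}(z-z^p). \tag{7}$$
So $z'<0$ on a maximal interval $(\ell,c)$, where $\ell<c\le a$. Consider
$$X=P_w-z^{p+1}P_v=z^{p+1}J_v-J_w.$$
We have $X(\ell)=0$, and (6) gives $X'=(z^{p+1})'J_v<0$ on $(\ell,c)$. Hence $X(c-)<0$.

If $c<a$, then $z'(c)=0$. By (7) and the monotonicity of $z$, this forces $z(c)<1$. It also gives $(w,w')=z\cdot(v,v')$ at $c$, so $P_w=z^2P_v$ there. Thus $X(c)=(z^2-z^{p+1})P_v\ge0$, a contradiction.

If $c=a$, then $z$ is bounded. So $w\to0$ at $a$, and $w''=-k^2w-z^phv^p$ is bounded. Hence $w'$ is bounded and $P_w\to0$ at $a$. Thus $X(a-)=0$, again a contradiction. ∎

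## 4. Uniqueness: parts (i), (ii), (iv) and (vii)

Applying Lemma 1 to two solutions in both orders shows that they have the same initial data at $\ell$, so they coincide. Thus $(*)$ for the full problem gives uniqueness, and $(*)$ for the even problem gives uniqueness among even solutions. Since an even solution exists, it only remains to check $(*)$.

**Part (vii).** Here $k<1$ and $m\le1$. Since $t\cot t$ strictly decreases on $(0,\pi)$, in the even problem we have
$$-A'/A=k\tan kr+k\cot k(a-r)>\cot(a-r)\ge\tan r\ge m\tan r. \tag{8}$$
This also holds for $a=\pi/2$. ∎

In the full problem, $-A'/A$ equals
$$F_k(r):=k\cot k(a-r)-k\cot k(a+r)=\frac{2k\sin2kr}{\cos2kr-\cos2ka}=\int_{a-r}^{a+r}\frac{dx}{S(x)^2}. \tag{9}$$
As long as $kx<\pi$, the number $S(x)$ is positive and decreases with $k$. So $F_k(r)$ increases with $k$.

**Part (i).** Here $k\ge1$ and $m<2$, so
$$F_k\ge F_1=\frac{2\sin2r}{\cos2r-\cos2a}>\frac{2\sin 2r}{\cos 2r+1}=2\tan r>m\tan r.\qquad ∎$$

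**Part (ii).** Here $k\ge1/2$ and $m\le1$, so
$$F_k\ge F_{1/2}=\frac{\sin r}{\cos r-\cos a}>\tan r\ge m\tan r.\qquad ∎$$

**Part (iv).** Here $0\le k<1/2$. Put $\sigma=S(\pi/2)^2>2$. Substituting $\lambda=1-k^2$ and $\cos\pi k=1-2k^2\sigma$ gives $I(\lambda)=(\sigma+3)/(\sigma-1)$. So $p\le I(\lambda)$ says exactly that $m\le2/\sigma$. As $S(a)^2<\sigma$, it suffices to prove that
$$y:=\frac{2}{S(a)^2F_k}<\cot r\quad\text{on }(0,a). \tag{10}$$

Let $T(r)=(\tan kr)/k$ and $b=T(a)$. We have $A=S(a)^2\cos^2kr-S(r)^2\cos^2ka$ and $A'=-2S(r)\cos kr$. Together with $T'=1+k^2T^2$, this gives
$$y=\frac1T-\frac{T}{b^2},\qquad q:=1+y'+y^2=\lambda-\frac3{b^2}+\frac{1-k^2b^2}{b^4}\,T^2.$$
Since $kb=\tan ka<1$, the function $q$ is increasing.

Put $f(r)=\exp\bigl(-\int_r^a y\bigr)\in(0,1]$ and $B=f\cdot(\cos r-y\sin r)$. Then
$$B(0+)=0,\qquad B(a)=\cos a>0,\qquad B'=-qf\sin r.$$
Suppose that $B(c)\le0$ for some $c\in(0,a)$. Then $q\ge0$ somewhere in $(0,c)$, and hence on all of $[c,a]$. This gives $B(a)\le B(c)\le0$, which is false. So $B>0$ on $(0,a)$, which is (10). ∎

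## 5. Multiplicity: parts (iii), (v) and (vi)

In this section $0<\lambda\le1$, so $k<1$. Put $\gamma=\lambda^{1/(p-1)}$.

### Two standard tools

**Shooting.** For $\alpha>0$, let $v_\alpha$ be the even function defined by
$$v''+k^2v+h\max\{v,0\}^p=0,\qquad v(0)=\alpha,\quad v'(0)=0.$$
It is concave while it is positive. If it has a first positive zero $r_0$, then $v_\alpha(r)=v_\alpha'(r_0)S(r-r_0)<0$ for all $r\in(r_0,\pi/2)$. Hence $v_\alpha$ exists on $(-\pi/2,\pi/2)$ and depends continuously on $\alpha$, locally uniformly in $r$. The even solutions are exactly the $v_\alpha$ with $v_\alpha(a)=0$. Moreover,
$$v_\alpha(a)>0\ \text{ for small }\alpha,\qquad v_\gamma(a)>0,\qquad v_\alpha(a)<0\ \text{ for large }\alpha. \tag{11}$$
The first claim holds because $v_\alpha/\alpha\to\cos kr$ as $\alpha\to0$. The second holds because $v_\gamma=\gamma\cos r$. For the third, suppose that $v_\alpha(a)\ge0$. Concavity gives $v_\alpha\ge\alpha/2$ on $[0,a/2]$, so $v_\alpha''\le-(\alpha/2)^p$ there. Then $0\le v_\alpha(a/2)\le\alpha-(\alpha/2)^pa^2/8$, which bounds $\alpha$.

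**Second variation.** Let $v$ be an even solution and let $\eta\in H_0^1(-a,a)$ be odd. In the expansions of $N(v+t\eta)$ and $D(v+t\eta)$, the linear terms vanish by parity. Since $N(v)=D(v)$ and $hv^{p-1}=u^{p-1}$, we obtain
$$\frac{R(v+t\eta)}{R(v)}=1+\frac{Q(\eta)}{N(v)}\,t^2+o(t^2),\qquad Q(\eta)=\int_{-a}^a\bigl(\eta'^2-(k^2+pu^{p-1})\eta^2\bigr).$$
So if $Q(\eta)<0$ for some odd $\eta$, then $v$ is not a global minimizer. Note also that a non-even solution $v(r)$ yields a second one, $v(-r)$.

### Parts (iii) and (vi)

Let $p>5$ and $\varepsilon<\varepsilon_0$. By (2), $\varepsilon<1/18$.

*Step 1: every global minimizer and every even minimizer $v$ has $v(0)<\gamma$.* Take the even function $\zeta=\min\{1,(a-|r|)/\varepsilon\}$. Then $N(\zeta)\le2/\varepsilon$. For $a-2\varepsilon\le|r|\le a-\varepsilon$ we have $\zeta=1$ and $\cos r\le3\varepsilon$, so $D(\zeta)\ge2\varepsilon(3\varepsilon)^{1-p}$. Hence
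$$N(v)^{p-1}=R(v)^{p+1}\le R(\zeta)^{p+1}\le18^{p-1}\varepsilon^{p-5}<\lambda^{p+1}.$$
This says that $N(v)<\lambda\gamma^2$. The constant in (5) is at least $1-k^2=\lambda$, so
$$v(0)^2\le\Bigl(\frac12\int_{-a}^a|v'|\Bigr)^2\le\int_{-a}^a v'^2\le\frac{N(v)}{\lambda}<\gamma^2.$$

*Step 2: three even solutions.* Apply Step 1 with some $\varepsilon'\in(\varepsilon,\varepsilon_0)$ in place of $\varepsilon$. It gives $\beta\in(0,\gamma)$ such that $v_\beta$ vanishes at $\pi/2-\varepsilon'<a$. Thus $v_\beta(a)<0$. By (11), the function $\alpha\mapsto v_\alpha(a)$ has a zero in each of $(0,\beta)$, $(\beta,\gamma)$ and $(\gamma,\infty)$.

*Step 3: two non-even solutions.* Suppose that a global minimizer $v$ is even. Then $u'(0)=0$, and $u''(0)=\lambda u(0)-u(0)^p>0$ by Step 1. So $u$ attains its maximum over $[0,a]$ at an interior point $c$.

Let $\eta=u'\cos r$ on $[-c,c]$ and $\eta=0$ elsewhere. This is an odd function in $H_0^1(-a,a)$. Differentiating (1) and using (3), we find
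$$\eta''+(k^2+pu^{p-1})\eta=\frac{2\eta}{\cos^2r}\quad\text{on }(-c,c).$$
Therefore $Q(\eta)=-2\int_{-c}^cu'^2<0$, a contradiction. So a global minimizer and its reflection are two non-even solutions. ∎

### Part (v)

By (vii), for each $\varepsilon$ there is exactly one even solution $v$. We first show that $v(0)\to\gamma$ as $\varepsilon\to0$.

Fix $\alpha>\gamma$. By (8), Lemma 1 applies to the even problem on $(0,\pi/2)$, with $\gamma\cos r$ as the function that vanishes at the right endpoint. It shows that $v_\alpha$ cannot stay positive on $(0,\pi/2)$. So for all small $\varepsilon$ we have $v_\alpha(a)<0<v_\gamma(a)$. The intermediate value theorem and uniqueness now give $\gamma<v(0)<\alpha$. Since $\alpha>\gamma$ was arbitrary, $v(0)\to\gamma$.

By continuous dependence, $u\to\gamma$ locally uniformly on $(-\pi/2,\pi/2)$. Hence
$$k^2+pu^{p-1}\to1+(p-1)\lambda>4.$$
Fix $c\in(0,\pi/2)$ with $(\pi/c)^2<1+(p-1)\lambda$. Let $\eta=\sin(\pi r/c)$ on $[-c,c]$ and $\eta=0$ elsewhere. As $\varepsilon\to0$,
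$$Q(\eta)\to c\,\bigl((\pi/c)^2-1-(p-1)\lambda\bigr)<0.$$
So for small $\varepsilon$ the only even solution is not a global minimizer. A global minimizer and its reflection are then two non-even solutions. ∎

This completes the proof of the theorem.

## 6. Remark: the threshold must depend on $\lambda$

Fix $\varepsilon$, and let $k_0\in\{1/2,1\}$. The integral in (9) shows that $F_k/F_{k_0}\to1$ uniformly on $(0,a)$ as $k\to k_0$.

We have $F_1>2\tan r$ and $m<2$. So for each $p>5$, condition $(*)$ holds for the full problem when $\lambda>0$ is small enough, and the solution is then unique. Similarly $F_{1/2}\ge(1-\cos a)^{-1}\tan r$. So for $p=5$ the solution is unique when $\lambda$ is slightly larger than $3/4$.

Thus neither (iii) nor (v) can hold with a threshold that depends on $p$ alone.
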